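\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\ph{{\varphi}}
\def\EE{\mathsf{E}}
\def\etal{\textsl{et~al.}}

\begin{document}

\title{Delaunay Triangulations of Point Sets\\ with Independent Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Theta_1,\ldots,\Theta_d$ be arbitrary multisets of $n$ real numbers each. Shuffle them independently, and let $P$ be the set of $n$ points in $\reals^d$ whose $j$-th coordinates are the shuffled elements of $\Theta_j$. We prove that the Delaunay triangulation of $P$ has $O(n\log^{d-1}n)$ edges in expectation, with a constant that depends only on $d$. For $d=3,4$ this also bounds the expected complexity of the whole triangulation and of the Voronoi diagram, which is quadratic in the worst case. For $d\ge5$ the expected complexity is $O((n\log^d n)^{\lceil d/2\rceil/2})$, about the square root of the worst-case bound.

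It follows that the same bounds hold for a sample from \emph{any} distribution with independent coordinates, with no assumption on densities, moments or spread. As an application, the Voronoi diagram of such a sample in three or four dimensions, in general position, can be constructed in $O(n\log^d n)$ expected time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Delaunay triangulations.}
Let $P=\{p_1,\ldots,p_n\}$ be a collection of $n$ points in $\reals^d$, where $d\ge2$ is a constant. Points may coincide. A closed ball is \emph{empty} if no point of $P$ lies in its interior. The convex hulls of the nonempty sets $P\cap B$, over all empty balls $B$, are the faces of the \emph{Delaunay subdivision} of $P$. This subdivision is dual to the Voronoi diagram. We write $\psi(P)$ for its number of faces, and call this number the \emph{complexity} of either structure. If $P$ is in \emph{general position}, that is, no $d+1$ points lie on a hyperplane and no $d+2$ lie on a sphere, then the subdivision is a triangulation.

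The \emph{depth} of a pair of points of $P$ is the minimum, over all closed balls that contain both, of the number of other points of $P$ in the ball. A pair of depth $0$ is a \emph{Delaunay edge}.

The maximum of $\psi(P)$ is $\Theta(n^{\lceil d/2\rceil})$~\cite{Klee,Sei}. Already in $\reals^3$, points on two skew lines span $\Theta(n^2)$ Delaunay edges. Point sets met in practice seldom behave this way, and it is an old problem to find general conditions that explain why.

\paragraph{Independent coordinates.}
For convex hulls, such a condition has been known since 1978. Bentley \etal~\cite{BKST} proved that $n$ random points with independent, continuously distributed coordinates have $O(\log^{d-1}n)$ maxima, and hence that many hull vertices, in expectation. The marginal distributions play no role in their bound.

We study the corresponding question for Voronoi diagrams: does independence of the coordinates, by itself, force the expected complexity to be near-linear? We know of no previous bound below the worst-case one for this class of distributions, even for $d=3$. The class is not confined to evenly spread samples. The points may be concentrated near lines or planes, or in clusters on many different scales. We answer the question affirmatively for $d=3,4$, and for the Delaunay edges in every dimension.

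\paragraph{Related work.}
\textbf{(i) \textit{Voronoi diagrams of random points.}}
Dwyer~\cite{Dw} proved that the expected complexity is linear for points distributed uniformly in a ball. Bienkowski \etal~\cite{BDMS} did the same for a cube; see Har-Peled and Harb~\cite{HH} for a simpler proof. Golin and Na~\cite{GN} obtained a linear bound for uniform points on the boundary of a fixed convex polytope in $\reals^3$. Among the deterministic results, Erickson~\cite{Er} showed that the complexity in $\reals^3$ is $O(\Delta^3)$, where $\Delta$ is the ratio of the largest to the smallest distance. All these results use, in some form, that a large ball centered near the data cannot avoid the data. Where they apply they are sharper than ours, but they do not cover arbitrary marginals.

\medskip\noindent\textbf{(ii) \textit{Bounds by dominance.}}
The argument of~\cite{BKST} uses only the order of the points along each axis. Arguments of this kind also bound the expected number of $k$-sets~\cite{Cl}, and they show that $O(n\log^{d-1}n)$ pairs, in expectation, have no other point in their axis-parallel bounding box~\cite{Kl}. The latter bound covers the Gabriel edges, because the diametral ball of a pair contains its bounding box. It does not cover Delaunay edges, whose bounding boxes may contain most of $P$.

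\medskip\noindent\textbf{(iii) \textit{Randomly assigned sizes.}}
Agarwal, Har-Peled, Kaplan and Sharir~\cite{AHKS} expanded disjoint convex sets in the plane by radii taken from an arbitrary multiset and assigned at random. They proved that the union then has near-linear expected complexity. Har-Peled and Raichel~\cite{HR} obtained a near-linear bound for planar Voronoi diagrams with random multiplicative weights.

Our model is adapted from~\cite{AHKS}, where two ideas make the analysis independent of the given values. The first is to shrink the large objects to a size borrowed from another element of the input, so that they no longer depend on the randomness still to be exposed. The second is to condition on the rank of a value in the shuffle, which reduces the expectation to a harmonic sum. In a similar spirit, we shrink a Delaunay ball to a box, each side of which ends at a position borrowed from another coordinate, and then condition on one rank per coordinate. The new geometric ingredient is Lemma~\ref{lem:box}, which shows that such a box always fits inside the ball.

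\paragraph{Our models.}
We use the analogues of the two models of~\cite{AHKS}. Put $[n]=\{1,\ldots,n\}$.

\medskip\noindent\textbf{\textit{The product model.}}
We are given arbitrary probability distributions $\pi_1,\ldots,\pi_d$ on $\reals$. The $j$-th coordinate of $p_i$ is drawn from $\pi_j$, and all $nd$ draws are independent.

\medskip\noindent\textbf{\textit{The permutation model.}}
We are given arbitrary multisets $\Theta_j=\{\theta_{j,1},\ldots,\theta_{j,n}\}$ of reals, for $j\in[d]$. We draw independent uniformly random permutations $\sigma_1,\ldots,\sigma_d$ of $[n]$ and put
\[
p_i=(\theta_{1,\sigma_1(i)},\ldots,\theta_{d,\sigma_d(i)}).
\]
We call $(\sigma_1(i),\ldots,\sigma_d(i))\in[n]^d$ the \emph{index vector} of $p_i$.

\medskip
Conditioned on the multiset of values drawn in each coordinate, the product model is an instance of the permutation model. Hence a bound that holds for all $\Theta_1,\ldots,\Theta_d$ also holds for all $\pi_1,\ldots,\pi_d$.

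\paragraph{Our results.}
Throughout the paper, the constants hidden in the $O(\cdot)$ notation depend only on $d$. In Section~\ref{sec:edges} we bound the number of Delaunay edges and, more generally, of pairs of small depth.

\begin{theorem}\label{thm:edges}
Let $P$ be a set of $n$ points in $\reals^d$ generated in the permutation model, from any multisets. For every integer $k\ge0$, the expected number of pairs of depth at most $k$ is $O((k+1)\,n\log^{d-1}n)$. The same bound holds if depth is defined using the balls of the $L_s$ norm, for any $1\le s<\infty$.
\end{theorem}

In Sections~\ref{sec:low} and~\ref{sec:high} we pass from the edges to the entire Euclidean diagram.

\begin{theorem}\label{thm:main}
Let $P$ be as in Theorem~\ref{thm:edges}.
\begin{itemize}
\item[(a)] If $d=3$ or $d=4$, then $\EE[\psi(P)]=O(n\log^{d-1}n)$.
\item[(b)] If $d\ge5$, then $\EE[\psi(P)]=O\bigl((n\log^dn)^{\lceil d/2\rceil/2}\bigr)$.
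\end{itemize}
\end{theorem}

Part (a) is optimal up to the logarithmic factor. We do not claim this for part (b), and whether the complexity is near-linear for $d\ge5$ remains open.

The Euclidean Delaunay subdivision is invariant under rotations, so the reduction between the models gives the following.

\begin{cor}\label{cor:product}
The Euclidean bounds of Theorems~\ref{thm:edges} and~\ref{thm:main} hold for $n$ independent samples from any distribution whose coordinates are independent in some orthonormal frame. In particular, they hold uniformly over all Gaussian distributions, and over the uniform distributions in boxes of all aspect ratios.
\end{cor}

Section~\ref{sec:alg} gives an algorithmic application.

\begin{theorem}\label{thm:alg}
Suppose that $P$ is generated in either model and is in general position with probability $1$. Then its Delaunay triangulation and Voronoi diagram can be constructed in $O(n\log^dn)$ expected time for $d=3,4$, and in $O((n\log^dn)^{\lceil d/2\rceil/2})$ expected time for $d\ge5$.
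\end{theorem}

\section{The Case of Edges}
\label{sec:edges}

In this section we prove Theorem~\ref{thm:edges}. We may assume that $n\ge d+2$. Fix a convex even function $\ph:\reals\to\reals$, and note that $\ph(t)$ is a nondecreasing function of $|t|$. For the rest of the section, a \emph{ball} is a set
\[
B=\{x\in\reals^d \mid F(x)\le R\},
\qquad\text{where}\qquad
F(x)=\sum_{j=1}^d\ph(x_j-c_j),
\]
for some center $c\in\reals^d$ and some $R\in\reals$. The choice $\ph(t)=|t|^s$ gives the $L_s$ balls. We write $\langle x,y\rangle$ for the closed interval with endpoints $x$ and $y$, in either order.

We associate a constant number of boxes with each pair of points, so that every ball containing the pair contains one of them. We then show that these boxes rarely contain few points.

\subsection{Boxes inside balls}

It is easy to see that a ball containing $p$ and $q$ contains a scaled copy of their bounding box, placed at one of its corners. This is of no use for arbitrary values. For instance, among the values $3,9,27,\ldots$, the upper half of the interval between any two of them contains no third one. The difficulty is that both ends of this half-interval move with the larger value. We need intervals in which one end is fixed before the other is exposed.

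\paragraph{Patterns.}
A \emph{pattern} $\kappa$ for an ordered pair $(p,q)$ consists of the following data:
\begin{itemize}
\item[(i)] for each $j\in[d]$, a choice of one of the two points, whose $j$-th coordinate we denote by $b_j$; the $j$-th coordinate of the other point is denoted by $a_j$;
\item[(ii)] a linear order $\prec$ on $[d]$;
\item[(iii)] for each $j\in[d]$, a sign $\eps_j\in\{-1,1\}$; and
\item[(iv)] for each $j$ that is not first in $\prec$, an index $\ell(j)\prec j$.
\end{itemize}
These are purely combinatorial data, and the number $K$ of patterns is at most $2^d\,d!\,(2d)^d$. Put $u_j=|a_j-b_j|$. Put $t_j=0$ if $j$ is first in $\prec$, and $t_j=u_{\ell(j)}$ otherwise. We define
\[
z_j=b_j+\eps_jt_j
\qquad\text{and}\qquad
\Gamma_\kappa(p,q)=\prod_{j=1}^d\langle a_j,z_j\rangle .
\]
The point of the definition is that $z_j$ is determined by $b_j$ and by the coordinates that precede $j$. It does not depend on $a_j$.

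\begin{lemma}\label{lem:box}
If a ball $B$ contains $p$ and $q$, then $\Gamma_\kappa(p,q)\subseteq B$ for some pattern $\kappa$.
\end{lemma}

\begin{proof}
For each $j$, let $b_j$ be the one of $p_j,q_j$ that is farther from $c_j$, breaking ties arbitrarily, and let $a_j$ be the other. (In this proof, $p_j$ and $q_j$ denote the coordinates of $p$ and $q$.) Put $s_j=|b_j-c_j|$, and choose $\eps_j$ so that $c_j=b_j+\eps_js_j$. The value $a_j$ lies in the interval $[c_j-s_j,c_j+s_j]$, which has $b_j$ as an endpoint. Hence $a_j=b_j+\eps_ju_j$. Let $\prec$ sort the coordinates by $s_j$, and rename them so that
\[
s_1\le s_2\le\cdots\le s_d .
\]

Define $g_j(t)=\ph(s_j)-\ph(s_j-t)$. This is the amount by which $F$ drops when we move the $j$-th coordinate from $b_j$ by $t$ in direction $\eps_j$. Indeed, since $\ph$ is even, for $b=(b_1,\ldots,b_d)$ and any reals $y_1,\ldots,y_d$ we have
\begin{equation}\label{eq:drop}
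F(b_1+\eps_1y_1,\ldots,b_d+\eps_dy_d)=F(b)-\sum_{j=1}^d g_j(y_j).
\end{equation}
Each $g_j$ is concave and satisfies $g_j(0)=0$. For fixed $t\ge0$, convexity of $\ph$ implies that $\ph(s)-\ph(s-t)$ is nondecreasing in $s$. Therefore
\begin{equation}\label{eq:monge}
g_j(t)\ge g_i(t)\qquad\text{for all } i<j \text{ and } t\ge0 .
\end{equation}

Put $\delta_j=g_j(u_j)$. Since $a_j$ is at least as close to $c_j$ as $b_j$ is, $\delta_j\ge0$. Let $M_0=0$ and $M_j=\max\{\delta_1,\ldots,\delta_j\}$. For $j\ge2$, choose $\ell(j)<j$ with $\delta_{\ell(j)}=M_{j-1}$. This completes the definition of $\kappa$. We have $g_1(t_1)=0=M_0$, and for $j\ge2$ inequality~\eqref{eq:monge} gives
\[
g_j(t_j)=g_j(u_{\ell(j)})\ge g_{\ell(j)}(u_{\ell(j)})=M_{j-1}.
\]

Let $x\in\Gamma_\kappa(p,q)$, and write $x_j=b_j+\eps_jy_j$ with $y_j\in\langle u_j,t_j\rangle$. By concavity,
\[
g_j(y_j)\ge\min\{g_j(u_j),g_j(t_j)\}\ge\min\{\delta_j,M_{j-1}\}=\delta_j-(M_j-M_{j-1}).
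\]
The subtracted terms telescope. Choosing $l$ with $\delta_l=M_d$, we obtain from~\eqref{eq:drop} that
\[
F(x)\le F(b)-\sum_{j=1}^d\delta_j+M_d=F(b)-\sum_{j\ne l}\delta_j .
\]

One of the two points, say $p$, supplies $b_l$. Let $A$ be the set of coordinates $j$ in which $p$ supplies $a_j$. Then $l\notin A$, and~\eqref{eq:drop} gives
\[
F(p)=F(b)-\sum_{j\in A}\delta_j\ge F(b)-\sum_{j\ne l}\delta_j\ge F(x).
\]
Since $F(p)\le R$, the point $x$ lies in $B$.
\end{proof}

\subsection{Counting the boxes}

Each $\alpha\in[n]^d$ determines the point $(\theta_{1,\alpha_1},\ldots,\theta_{d,\alpha_d})$. Fix a pattern $\kappa$. For an ordered pair $(\alpha,\beta)$ of elements of $[n]^d$, form the box $\Gamma_\kappa$ of the two corresponding points, and put
\[
N_j=\bigl|\{r\in[n] \mid \theta_{j,r}\in\langle a_j,z_j\rangle\}\bigr| .
\]
Since $a_j\in\Theta_j$, we have $1\le N_j\le n$. The \emph{weight} of $(\alpha,\beta)$ with respect to $\kappa$ is
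\[
\mu_\kappa(\alpha,\beta)=\prod_{j=1}^d\frac{N_j}{n}.
\]
We call the pair \emph{thin} for $\kappa$ if $N_j\le2$ for some $j$.

\begin{lemma}\label{lem:count}
For every pattern $\kappa$ and every $x>0$, the number of ordered pairs of weight at most $x$ is $O(x\,n^{2d}\log^{d-1}n)$. The number of thin pairs is $O(n^{2d-1})$.
\end{lemma}

\begin{proof}
Fix $j$, a real $z$, and an integer $k\ge1$. Consider the indices $r$ for which $\langle\theta_{j,r},z\rangle$ contains at most $k$ elements of $\Theta_j$, counted with multiplicity. Among those with $\theta_{j,r}\ge z$, take one of largest value. Its interval contains the values of all of them, so there are at most $k$. The same holds on the other side of $z$. Hence there are at most $2k$ such indices.

Now let $k_1,\ldots,k_d$ be positive integers. We claim that at most
\begin{equation}\label{eq:count}
n^d\prod_{j=1}^d(2k_j)
\end{equation}
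pairs satisfy $N_j\le k_j$ for all $j$. To enumerate them, first choose the indices of $b_1,\ldots,b_d$, in $n^d$ ways. Then choose the indices of the $a_j$'s in the order $\prec$. When we reach $j$, the value $z_j$ is already known, so at most $2k_j$ indices are possible. This proves the claim.

For the thin pairs, apply~\eqref{eq:count} with one $k_j$ equal to $2$ and all the others equal to $n$, and sum over the $d$ choices of $j$.

For a pair of weight at most $x$, let $2^{e_j}$ be the smallest power of two that is at least $N_j$. Then $0\le e_j\le\lceil\log_2n\rceil$ and $\prod_j2^{e_j}\le2^dxn^d$. We sum~\eqref{eq:count}, with $k_j=2^{e_j}$, over all vectors $e$ satisfying these conditions. For fixed $e_1,\ldots,e_{d-1}$, the sum over $e_d$ is geometric, and is at most $2^{2d+1}xn^{2d}$. There are $O(\log^{d-1}n)$ choices of $e_1,\ldots,e_{d-1}$.
\end{proof}

\paragraph{The number of points in a box.}
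We next show that a box of large weight is unlikely to contain few points. Put $\gamma=\frac12\cdot3^{-d-1}$.

\begin{lemma}\label{lem:hit}
Condition on the index vectors $\alpha,\beta$ of $p_1,p_2$, and suppose that $(\alpha,\beta)$ is not thin for $\kappa$. Let $Y$ be the number of points among $p_3,\ldots,p_n$ that lie in $\Gamma_\kappa(p_1,p_2)$. Then, for every $k\ge0$,
\[
\Pr[Y\le k]\le2^k\exp\bigl(-\gamma n\mu_\kappa(\alpha,\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Put $m=n-2\ge n/3$. Let $S_j$ be the set of those $i\in\{3,\ldots,n\}$ for which the $j$-th coordinate of $p_i$ lies in $\langle a_j,z_j\rangle$. Under the conditioning, $S_j$ has a fixed size $N'_j\ge N_j-2\ge N_j/3$, and is a uniformly random subset of that size. The sets $S_1,\ldots,S_d$ are independent, and $Y=|S_1\cap\cdots\cap S_d|$.

For a fixed set $T\subseteq\{3,\ldots,n\}$ and $y\in[0,1]$, we have
\begin{equation}\label{eq:mac}
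\EE\bigl[(1-y)^{|T\cap S_j|}\bigr]\le\bigl(1-yN'_j/m\bigr)^{|T|}.
\end{equation}
To see this, take a list of $m$ numbers, of which $N'_j$ equal $1-y$ and the rest equal $1$. The left-hand side is the average product of $|T|$ distinct entries of the list. By Maclaurin's inequality~\cite[Theorem~52]{HLP}, for any list of non-negative numbers this average is at most the $|T|$-th power of the mean.

Apply~\eqref{eq:mac} successively for $j=d,d-1,\ldots,1$, starting with $y=1/2$. At step $j$ we condition on $S_1,\ldots,S_{j-1}$ and let $T$ be their intersection, with $T=\{3,\ldots,n\}$ for $j=1$. This gives
\[
\EE[2^{-Y}]\le\Bigl(1-\frac12\prod_{j=1}^d\frac{N'_j}{m}\Bigr)^m
\le\exp\Bigl(-\frac m2\,3^{-d}\mu_\kappa(\alpha,\beta)\Bigr)
\le\exp\bigl(-\gamma n\mu_\kappa(\alpha,\beta)\bigr).
\]
The lemma follows from Markov's inequality.
\end{proof}

\paragraph{Combining the bounds.}
If $\{p_1,p_2\}$ has depth at most $k$, then by Lemma~\ref{lem:box} some box $\Gamma_\kappa(p_1,p_2)$ contains at most $k$ of the other points. We bound the probability of this event for a fixed $\kappa$.

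The pair $(\alpha,\beta)$ of index vectors is uniformly distributed over a set of $(n(n-1))^d\ge2^{-d}n^{2d}$ pairs. By Lemma~\ref{lem:count}, it is thin with probability $O(1/n)$, and it has weight at most $x$ with probability $O(x\log^{d-1}n)$. Put $x_0=(k+1)/(\gamma n)$. If the pair is not thin and its weight lies in $(2^ix_0,2^{i+1}x_0]$, for an integer $i\ge0$, then Lemma~\ref{lem:hit} bounds the conditional probability of our event by
\[
2^ke^{-2^i(k+1)}=\bigl(2e^{-2^i}\bigr)^ke^{-2^i}\le e^{-2^i}.
\]
The probability of the event is therefore
\[
O(1/n)+O(x_0\log^{d-1}n)\cdot\Bigl(1+\sum_{i\ge0}2^{i+1}e^{-2^i}\Bigr)
=O\Bigl(\frac{(k+1)\log^{d-1}n}{n}\Bigr).
\]
By symmetry, the same bound holds for every pair of points. Summing over the $K$ patterns and the $\binom n2$ pairs proves Theorem~\ref{thm:edges}. \hfill$\Box$

\section{The Case of Three and Four Dimensions}
\label{sec:low}

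From now on, all balls are Euclidean. We use standard facts on polytopes to reduce Theorem~\ref{thm:main} to counting faces with few vertices. The reduction works in every dimension.

Map $\reals^d$ into the unit sphere of $\reals^{d+1}$ by the inverse stereographic projection from the north pole $\nu$. Let $Q$ be the convex hull of $\nu$ and the images of the points of $P$. Closed balls correspond to closed spherical caps that avoid $\nu$. Hence the faces of the Delaunay subdivision correspond to the nonempty faces of $Q$ that do not contain $\nu$, and it suffices to bound the expected number of faces of $Q$.

\paragraph{General position.}
The number of faces of a polytope, of each dimension, is lower semicontinuous in the Hausdorff metric~\cite{EGK}. Thus a sufficiently small perturbation of the $nd$ values $\theta_{j,r}$ does not decrease the number of faces of $Q$, for any of the finitely many choices of the permutations. We may therefore assume that these values are algebraically independent. Each value is used exactly once, so $P$ is then in general position for every choice of the permutations, and $Q$ is a simplicial $(d+1)$-polytope.

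Let $f_i$ be the number of faces of $Q$ that have exactly $i$ vertices and do not contain $\nu$. Then $f_0=1$, $f_1=n$, and $f_2$ is the number of Delaunay edges.

\begin{lemma}\label{lem:half}
The number of faces of $Q$ is $O\bigl(f_0+f_1+\cdots+f_{\lceil d/2\rceil}\bigr)$.
\end{lemma}

\begin{proof}
Let $(h_0,\ldots,h_{d+1})$ be the $h$-vector of $Q$. Its entries are non-negative, their sum is the number of facets, $h_i=h_{d+1-i}$, and $h_i$ is at most the number of faces with $i$ vertices; see~\cite[Section~8.3]{Zi}. Deleting $\nu$ from a face leaves a face, so for $i\ge1$ the last number is at most $f_i+f_{i-1}$. Since $\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$, the number of facets is at most $4(f_0+\cdots+f_{\lceil d/2\rceil})$. Every proper face lies in a facet, and each facet has $2^{d+1}$ faces.
\end{proof}

For $d=3,4$ we have $\lceil d/2\rceil=2$, so $Q$ has $O(n+f_2)$ faces. Theorem~\ref{thm:edges}, with $k=0$, now implies Theorem~\ref{thm:main}(a). \hfill$\Box$

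\section{The Case of Higher Dimensions}
\label{sec:high}

We keep the notation and the general position assumption of Section~\ref{sec:low}. The vertices of a Delaunay face form a clique in the graph of Delaunay edges. A bound on the expected number of edges does not by itself bound the expected number of cliques. We therefore compare the Delaunay edges with a sparse graph that does not depend on the shuffle.

Put $x=(d+3)\ln n/(\gamma n)$. Let $H$ be the graph on $[n]^d$ in which distinct $\alpha$ and $\beta$ are adjacent if, for some pattern, $(\alpha,\beta)$ is thin or has weight at most $x$. This relation is symmetric, because exchanging the roles of the two points maps patterns to patterns. By Lemma~\ref{lem:count}, $H$ has $\rho n^{2d}$ ordered pairs of adjacent vertices, where
\[
\rho=O\Bigl(\frac{\log^dn}{n}\Bigr).
\]

\begin{lemma}\label{lem:inH}
With probability $1-O(n^{-d-1})$, the index vectors of the endpoints of every Delaunay edge are adjacent in $H$.
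\end{lemma}

\begin{proof}
Condition on the index vectors of two points, and suppose that they are not adjacent. For every pattern, the pair is not thin and has weight greater than $x$. By Lemmas~\ref{lem:box} and~\ref{lem:hit}, with $k=0$, the two points form a Delaunay edge with probability at most $Ke^{-\gamma nx}=Kn^{-d-3}$. Now sum over all pairs of points.
\end{proof}

\begin{lemma}\label{lem:cliques}
For $2\le i\le\lceil d/2\rceil$, the expected number of $i$-element subsets of $P$ whose index vectors form a clique in $H$ is $O((n\log^dn)^{i/2})$.
\end{lemma}

\begin{proof}
We use the standard spectral bound on the number of cliques. Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues of the adjacency matrix of $H$. Every ordered $i$-clique is a closed walk of length $i$, so the number of ordered $i$-cliques is at most
\[
\sum_r\lambda_r^i\le\Bigl(\sum_r\lambda_r^2\Bigr)^{i/2}=\rho^{i/2}n^{id}.
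\]
The tuple of index vectors of $p_1,\ldots,p_i$ is uniformly distributed over a set of size
\[
\bigl(n(n-1)\cdots(n-i+1)\bigr)^d=\Omega(n^{id}).
\]
Hence it is a clique with probability $O(\rho^{i/2})$. Multiplying by $\binom ni$ gives the bound.
\end{proof}

In the event of Lemma~\ref{lem:inH}, $f_i$ is at most the number of subsets counted in Lemma~\ref{lem:cliques}. The complementary event contributes $O(1)$ to $\EE[f_i]$, since $f_i\le n^i$. Thus $\EE[f_i]=O((n\log^dn)^{i/2})$ for $2\le i\le\lceil d/2\rceil$, and Lemma~\ref{lem:half} yields Theorem~\ref{thm:main}(b). \hfill$\Box$

\section{Constructing the Diagram}
\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. Its hypothesis of general position holds, for example, in the product model whenever no $\pi_j$ has an atom. Indeed, a nonzero polynomial in independent atomless variables vanishes with probability $0$.

\paragraph{The algorithm.}
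We run the usual randomized incremental construction, which needs no knowledge of the distribution. We use its analysis in the following form~\cite{CS,CMS,BY}. For a fixed set $P$ of $n$ points in general position in $\reals^d$, the expected running time is
\begin{equation}\label{eq:ric}
O\Bigl(n\sum_{r=1}^n\frac{\psi_r(P)}{r^2}\Bigr),
\end{equation}
where $\psi_r(P)$ is the average of $\psi(P')$ over all $r$-element subsets $P'$ of $P$.

\paragraph{Running time.}
Fix a set $I\subseteq[n]$ of size $r$. In either model, condition on the multiset of values that the points $p_i$, for $i\in I$, receive in each coordinate. These points then form an instance of the permutation model of size $r$. Consequently, Theorem~\ref{thm:main}, with $r$ in place of $n$, bounds $\EE[\psi_r(P)]$ for every $r\ge2$.

For $d=3,4$, the expectation of~\eqref{eq:ric} is therefore
\[
O\Bigl(n\sum_{r=1}^n\frac{\log^{d-1}n}{r}\Bigr)=O(n\log^dn).
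\]
For $d\ge5$, put $w=\lceil d/2\rceil/2$. Since $w>1$, the expectation is
\[
O\Bigl(n\log^{dw}n\sum_{r=1}^n r^{w-2}\Bigr)=O\bigl((n\log^dn)^w\bigr).
\]
The Voronoi diagram is obtained from the triangulation in time proportional to its size. This proves Theorem~\ref{thm:alg}. \hfill$\Box$

\section{Discussion}

Independence of the coordinates makes the Delaunay graph sparse in every fixed dimension, and it makes the entire Voronoi diagram near-linear in dimensions three and four. Two natural weakenings of this hypothesis already fail in $\reals^3$.

First, a mixture of two product distributions may give quadratic complexity. An example is provided by two skew axis-parallel segments.

Second, it is not enough to shuffle a single coordinate, although one shuffled parameter suffices in~\cite{AHKS,HR}. Let $n=2m$ with $m\ge3$. Place the $xy$-projections of $m$ points at equal spacing on the unit circle, and those of the other $m$ points at the origin. Assign $n$ distinct heights from $[0,\eta]$ in any order, where $(1+\eta^2)\cos(2\pi/m)<1$. Consider a point $p=(v,h)$ over the circle and a point $q=(0,0,h')$ on the axis, and put $\varrho=(1+(h-h')^2)/2$. The ball of radius $\varrho$ centered at $(\varrho v,h')$ passes through $p$ and touches the axis only at $q$. Any other point over the circle has squared distance at least $1-2\varrho\cos(2\pi/m)+\varrho^2>\varrho^2$ from its center. Hence all $m^2$ such pairs are Delaunay edges, for every assignment of the heights.

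Several questions remain.
(i) Is the expected complexity near-linear for $d\ge5$? It would suffice to extend Lemma~\ref{lem:box} so that $i$ points in a ball yield $i-1$ boxes in that ball, with each side of each box having one end fixed before the other is exposed. We do not know whether this is possible.
(ii) Are the logarithmic factors in Theorem~\ref{thm:edges} necessary? They are not for Euclidean Delaunay edges in the plane, and we have no superlinear example in any dimension.
(iii) For $L_s$ norms with $s\ne2$ we bound only the number of pairs, since the reduction of Section~\ref{sec:low} is specific to Euclidean balls. Is the entire $L_s$ Voronoi diagram in $\reals^3$ of near-linear expected complexity in the permutation model?

\end{document}
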